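\documentclass[aps,prd,11pt,amsmath,amssymb,nofootinbib,onecolumn,tightenlines,eqsecnum]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}

\newcommand{\mA}{m_A}
\newcommand{\gD}{g_D}
\newcommand{\eV}{\mathrm{eV}}
\newcommand{\keV}{\mathrm{keV}}
\newcommand{\ueV}{\mu\mathrm{eV}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\bpsi}{\bm{\psi}}
\newcommand{\avg}[1]{\left\langle #1 \right\rangle}

\begin{document}

\title{Self-interaction limits on dark photon dark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dark photons that get their mass from a dark Higgs can be the dark matter only if their density stays
below the height of the Higgs potential.
This requirement limits the dark gauge coupling, and with it the kinetic mixing that experiments can
expect to find.
We show that the dark photons stop behaving as a free, diffuse gas at a parametrically lower density.
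Higgs exchange makes them attract one another, and the effect accumulates over the many oscillations
in a Hubble time.
A cold population fragments for any polarization.
A warm population condenses by stimulated scattering, and we prove explicit bounds on the time this
takes in the isotropic wave kinetic equation.
Delaying production to a Hubble rate $H_\star$ below the mass $\mA$ then raises the allowed coupling
only as $(\mA/H_\star)^{1/8}$ for cold dark photons and $(\mA/H_\star)^{1/4}$ for warm ones, instead
of $(\mA/H_\star)^{3/8}$.
For an isotropic, unpolarized gas consistent with free-streaming constraints, however it was
produced, the Higgs self-coupling and vacuum expectation value must obey
$\lambda^{1/4} v \gtrsim 5\,\keV\,(\mA/\ueV)^{1/8}$.
At $\mA = 1\,\ueV$ this is about $80$ times stronger than the existing production-independent limit,
and the limit on maximally delayed cold production tightens by a factor of about $2000$.
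\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gravitational observations fix the abundance of dark matter but say little about its mass or its
couplings.
Laboratory searches therefore face a very large parameter space, and it is useful to know which parts
of it admit a consistent cosmological history.
The question is pressing for the kinetically mixed dark photon, which haloscopes are pursuing over
many decades in mass~\cite{Caputo:2021eaa}.
If its mass comes from a Higgs mechanism, the gauge coupling that generates the mixing also couples
the dark matter to a dark Higgs.

A sufficiently dense background of dark photons displaces that Higgs from its
vacuum~\cite{Agrawal:2018vin} and can nucleate strings, which then absorb the dark
matter~\cite{East:2022rsi}.
Cyncynates and Weiner~\cite{CW} turned this observation into a general bound on the gauge coupling.
They required the dark photon density at production to be less than $\lambda v^4$, where $\lambda$ and
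$v$ are the Higgs self-coupling and vacuum expectation value.
Since the density redshifts, their bound weakens if production is delayed, and they gave
models~\cite{CW,Cyncynates:2023zwj,Adshead:2023qiw} in which a long delay opens nearly all of the
parameter space of planned searches.
Kitajima \textit{et al.}~\cite{Kitajima:2024jfl} obtained the production-independent limit
$\lambda v^4 \gg 2 \times 10^{7}\,\eV^4$ by requiring the symmetry to be broken by redshift $10^6$.
We are not aware of stronger general limits, and criteria of this type remain in
use~\cite{Hook:2026,Khan:2026}.

In this work we show that these conditions are far from sufficient.
A dark photon density $\rho_A \ll \lambda v^4$ changes the oscillation frequency by only a small
fraction $\rho_A/\lambda v^4$.
However, the field oscillates $\mA/H$ times per Hubble time, and this number reaches $10^{16}$ for a
$\ueV$ dark photon with maximally delayed production.
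The interaction is attractive, so its accumulated effect is to destabilize the gas.
We compute the density at which this happens for both cold and warm dark photons.
The resulting bounds are stronger than those of Refs.~\cite{CW,Kitajima:2024jfl} by powers of $\mA/H$.
Like the bound of Ref.~\cite{CW}, they mark where the description of the dark matter as a free Proca
field fails.
We do not determine the final state beyond that point.

Several ingredients are known from other settings.
Reference~\cite{Zhang:2021xxa} derived the nonrelativistic theory of a Higgsed vector in order to
study its solitons.
Fragmentation of a coherent field is familiar for axions~\cite{Arvanitaki:2019rax}, and
Ref.~\cite{CW} considered it for the axion that sources the dark photons, though not for the dark
photons themselves.
Harigaya \textit{et al.}~\cite{Harigaya:2025} combined fragmentation with free streaming to bound the
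axion decay constant; our cold limit is the vector counterpart of their condition for the absence of
resonance.
Kinetic condensation of wave dark matter has been studied with simulations and rate
estimates~\cite{Semikoz:1995rd,Levkov:2018kau,Jain:2023ojg,Jain:2023tsr}, and finite-time condensation
has been proved for suitable initial data~\cite{Lu:2013,EV,Staffilani:2024}.
We add a short proof of a numerically explicit bound on the condensation time, which depends only
logarithmically on the low-momentum part of the spectrum.
This weak dependence is what lets us set a limit without choosing a production mechanism.

In \cref{sec:setup} we review the backreaction bound, derive the self-interaction, and state the new
bound.
We treat cold dark photons in \cref{sec:cold} and warm ones in \cref{sec:warm}, and in
\cref{sec:collapse} we relate their instability to backreaction on the Higgs.
\Cref{sec:discussion} gives the consequences for kinetic mixing and collects our assumptions, and we
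conclude in \cref{sec:conclusion}.
The appendices contain the stability analysis (\cref{app:stability}), the kinetic equation
(\cref{app:kinetic}), and the proofs of the bounds on the condensation time (\cref{app:proof}).

We set $\hbar = c = 1$ and use a mostly minus metric with scale factor $a$.
The Universe is radiation dominated, with Hubble rate $H = 1/2t$, and we ignore changes in the number
of relativistic species.
Momenta are physical, bold symbols are three-vectors, and dark photons make up all of the dark matter.

\section{Backreaction and self-interactions}\label{sec:setup}

We consider the Abelian-Higgs model in the normalization of Ref.~\cite{CW},
\begin{align}
    \mathcal{L} = -\frac{1}{4} F_{\mu\nu} F^{\mu\nu}
        + \frac{1}{2} \left\vert (\partial_\mu - i \gD A_\mu) \Phi \right\vert^2
        - \frac{\lambda}{4} \left( \vert \Phi \vert^2 - v^2 \right)^2 .
\end{align}
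The masses are $\mA = \gD v$ and $m_h = \sqrt{2\lambda}\, v$, and we take $m_h \gg \mA$.
Loops of particles with order-unity charges generate a kinetic mixing~\cite{Holdom:1985ag}, for which
we adopt the benchmark of Refs.~\cite{East:2022rsi,CW},
\begin{align}\label{eqn:epsilon}
    \varepsilon = \frac{e \gD}{16 \pi^2} = 1.9 \times 10^{-3} \gD .
\end{align}

For nonrelativistic dark photons, the size of the backreaction is measured by
\begin{align}
    \Delta \equiv \frac{\rho_A}{\lambda v^4} = \frac{\gD^4 \rho_A}{\lambda \mA^4} .
\end{align}
At redshift $1 + z = 10^6$ the dark matter density is $9.7 \times 10^6\,\eV^4$ and
$H = 1.38 \times 10^{-23}\,\eV$.
Since $\rho_A \propto H^{3/2}$, at any time $t_\star$ when the dark matter is present and
nonrelativistic we have
\begin{align}\label{eqn:g-of-Delta}
    \gD = 8.5 \times 10^{-15} \, \lambda^{1/4} \Delta_\star^{1/4}
        \left( \frac{\mA}{\ueV} \right)^{5/8} \left( \frac{\mA}{H_\star} \right)^{3/8} .
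\end{align}
Setting $\Delta_\star \lesssim 1$ reproduces the bound of Ref.~\cite{CW} for nonrelativistic
production.

Below this threshold the Higgs can be integrated out~\cite{Zhang:2021xxa}.
In unitary gauge it follows $\vert \Phi \vert^2 = v^2 + \gD^2 A_\mu A^\mu / \lambda$, up to
derivative corrections of relative order $\mA^2/m_h^2$, which leaves
\begin{align}\label{eqn:quartic}
    \mathcal{L} = -\frac{1}{4} F_{\mu\nu} F^{\mu\nu} + \frac{1}{2} \mA^2 A_\mu A^\mu
        + \frac{\mA^4}{4 \lambda v^4} \left( A_\mu A^\mu \right)^2 .
\end{align}
We write the physical spatial components as $(\bpsi e^{-i \mA t} + \mathrm{c.c.})/\sqrt{2\mA}$, so
that $n = \vert \bpsi \vert^2$ is the number density.
The component $A_0$ is suppressed by the velocity.
Averaging over the fast oscillation gives the interaction energy density
\begin{align}\label{eqn:V}
    V = -\frac{\kappa}{2} \left( 2 \vert \bpsi \vert^4 + \vert \bpsi \cdot \bpsi \vert^2 \right),
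    \qquad \kappa \equiv \frac{\mA^2}{4 \lambda v^4},
\end{align}
and the equation of motion
\begin{align}\label{eqn:nls}
    i \left( \partial_t + \frac{3}{2} H \right) \bpsi
    = -\frac{\nabla^2 \bpsi}{2 \mA a^2}
        - \kappa \left[ 2 \vert \bpsi \vert^2 \bpsi + (\bpsi \cdot \bpsi) \bpsi^\ast \right] .
\end{align}
Corrections, including number-changing processes, are of higher order in $\Delta$, in the velocity,
or in $H/\mA$.
We omit self-gravity, which in the radiation era is slower than the expansion.

The nonlinear term in \cref{eqn:nls} acts at the rate
\begin{align}
    \kappa n = \mA \Delta / 4 .
\end{align}
It competes with the Hubble rate and with the mean kinetic energy $\bar{E} = \mA \sigma^2/2$, where
$\sigma$ is the rms velocity.
Both can be far smaller than $\mA$.
In the next two sections we find that the dark photons remain a stable, diffuse gas only if
\begin{align}\label{eqn:main}
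    \Delta_\star \lesssim \max \left[ 280 \, \frac{H_\star}{\mA}, \;
        96 \, \sigma_\star \sqrt{\frac{H_\star}{\mA}} \, \right] .
\end{align}
This is our main result.
It applies in addition to $\Delta_\star \lesssim 1$ and is the stronger condition whenever
$\mA/H_\star$ exceeds both $280$ and $10^4 \sigma_\star^2$.

\section{Fragmentation of cold dark photons}\label{sec:cold}

When the kinetic energy is negligible, the field is locally a homogeneous condensate with some
elliptical polarization.
Let $\zeta \in [0, 1]$ be its spin per particle, which is $0$ for linear and $1$ for circular
polarization.
We show in \cref{app:cold} that a perturbation with momentum $q$ and kinetic energy
$\omega_q = q^2/2\mA$ grows at the instantaneous rate
\begin{align}\label{eqn:cold-rate}
    \Gamma = \sqrt{\omega_q (2 w - \omega_q)},
    \qquad w = \kappa n \left( 1 + \sqrt{4 - 3 \zeta^2} \right) .
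\end{align}
No polarization is stable, because $\mA \Delta/2 \leq w \leq 3 \mA \Delta/4$.

Expansion eventually ends the growth of each mode, since $w \propto a^{-3}$ while
$\omega_q \propto a^{-2}$.
The most amplified mode grows by a factor $e^N$, with
\begin{align}\label{eqn:N}
    N = 0.725 \, \frac{w_\star}{H_\star} \geq 0.362 \, \frac{\mA \Delta_\star}{H_\star} .
\end{align}
The smallest possible seeds are vacuum fluctuations, whose fractional variance per logarithmic
interval is $q^3/8\pi^2 n$.
The most amplified mode starts with $\omega_q = 0.43 N H_\star$, so even these seeds become nonlinear
once $N$ exceeds
\begin{align}
    N_\mathrm{nl} \approx \frac{1}{2} \ln \frac{8 \pi^2 n}{q^3}
    \approx 64 - \frac{5}{4} \ln \frac{\mA}{\ueV} .
\end{align}
This number is independent of $H_\star$ and is below $100$ for $\mA > 10^{-17}\,\eV$.
Requiring $N < 100$ gives the first entry in \cref{eqn:main}, or
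\begin{align}\label{eqn:g-cold}
    \gD \lesssim 3.5 \times 10^{-14} \, \lambda^{1/4}
        \left( \frac{\mA}{\ueV} \right)^{5/8} \left( \frac{\mA}{H_\star} \right)^{1/8} .
\end{align}
The threshold is sharp because $N \propto \gD^4$: for a coupling four times smaller, $N < 1$ for every
polarization.

A realistic field is homogeneous only over a length $(\mA \sigma)^{-1}$.
Gradients of the nonlinear potential deform such a patch by a fraction of order
$w \bar{E}/H^2 \sim N \bar{E}/H$ per Hubble time.
The homogeneous calculation is therefore controlled if $\bar{E}_\star \ll H_\star/N$.

\section{Condensation of warm dark photons}\label{sec:warm}

Velocity dispersion removes the instability of \cref{sec:cold}, so one might try to evade
\cref{eqn:g-cold} by producing the dark photons warm.
Scattering undoes this protection by moving particles to low momentum.
In this section we take the dark photons to be a statistically homogeneous, isotropic, and unpolarized
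gas of waves with random phases and large occupation numbers.

\subsection{Weak and strong coupling}\label{sec:coupling}

In such a gas each particle feels a mean potential $-W$, where
\begin{align}
    W = \frac{10}{3} \kappa n = \frac{5}{6} \mA \Delta .
\end{align}
Let $P(E)$ be the fraction of particles with kinetic energy below $E$.
The gas is weakly coupled if
\begin{align}\label{eqn:weak}
    P(E) \, W \ll E \qquad \text{for all } E \gg H .
\end{align}
This is the usual condition for wave kinetic theory~\cite{Dyachenko:1992}: at every energy,
dispersion dephases the waves faster than they interact.

The failure of \cref{eqn:weak} is also the onset of instability.
Suppose that a fraction $P$ of the particles has mean kinetic energy at most $PW/3$.
We show in \cref{app:warm} that, in the Hartree-Fock approximation, the gas then has a density mode
with growth rate
\begin{align}\label{eqn:warm-rate}
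    \Gamma \geq \frac{P W}{\sqrt{3}},
\end{align}
whatever the spectrum of the other particles.
In particular, a gas with $W \gg H$ and $W \geq 3 \bar{E}$ is unstable from the start.
The remaining case is a gas that begins weakly coupled.

\subsection{Condensation time}\label{sec:time}

Measure kinetic energies by $x = E/\bar{E}$, which is unaffected by redshifting, and let
$\avg{\cdots}$ denote an average over particles.
In \cref{app:kinetic} we reduce the kinetic equation for the vector field to
\begin{align}\label{eqn:kinetic}
    \frac{\ud \avg{\varphi}}{\ud \tau}
    = \avg{ \sqrt{\frac{\min(x_1, x_2, x_3, x_4)}{x_1 x_2 x_3}} \,
        \left[ \varphi(x_3) + \varphi(x_4) - \varphi(x_1) - \varphi(x_2) \right] } .
\end{align}
Here $\varphi$ is a test function, $x_1$, $x_2$, and $x_3$ are drawn independently from the current
spectrum, and $x_4 = x_1 + x_2 - x_3$; terms with $x_4 < 0$ are omitted.
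All parameters enter through the time variable, defined by
\begin{align}\label{eqn:tau}
    \frac{\ud \tau}{\ud t} = \frac{5\pi}{24} \frac{\mA \Delta^2}{\sigma^2} .
\end{align}
The right side scales as $a^{-4} \propto t^{-2}$.
Starting at $t_\star$, we thus have $\tau = \tau_\infty (1 - t_\star/t)$, with
\begin{align}\label{eqn:tau-infty}
    \tau_\infty = \frac{5\pi}{48} \frac{\mA \Delta_\star^2}{\sigma_\star^2 H_\star} .
\end{align}

No bound on the condensation time can hold for every spectrum.
A monochromatic shell is a stationary solution of \cref{eqn:kinetic}, and specially constructed spectra
approach zero energy without ever condensing~\cite{EV}.
We exclude such cases by assuming that, for some $0 < \eta \leq 1$, the initial spectrum obeys
\begin{align}\label{eqn:eta}
    \avg{e^{-s x}}_{\tau = 0} \geq \eta \, (1 + s)^{-3/2} \qquad \text{for all } s \geq 0 .
\end{align}
Any spectrum whose occupation number tends to a nonzero value at zero momentum satisfies this
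condition for some $\eta$.
A Maxwellian has $\avg{e^{-sx}} = (1 + 2s/3)^{-3/2}$, so that $\eta = 1$.
We also define
\begin{align}\label{eqn:b}
    b \equiv \avg{\max(1 - x/2, \, 0)}_{\tau = 0} \geq 1 - \avg{x}/2 = 1/2 .
\end{align}

The following statement is proved in \cref{app:upper}.
Choose any energy $x_c > 0$, however small, and any fraction $c < b$.
If a solution of \cref{eqn:kinetic} satisfying \cref{eqn:eta} keeps at most a fraction $c$ of its
particles below $x_c$ throughout $0 \leq \tau \leq T$, then
\begin{align}\label{eqn:tau-max}
    T \leq \tau_\mathrm{max} \equiv \frac{20 \left[ 6.1 + \ln(1/\eta) \right]^2}{(b - c)^2} .
\end{align}
For $\eta = 1$, $b = 1/2$, and $c \ll 1$, this gives $\tau_\mathrm{max} = 3 \times 10^3$.\footnote{
    The proof does not require $\bar{E}$ to be the mean energy of the whole gas.
    If a small hot component dominates the mean, one may define $\bar{E}$ and $\sigma$ from the
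    remaining particles; $b$ is then at least half of their number fraction.
}

To apply \cref{eqn:tau-max}, note that $\tau_\infty = (3\pi/40) W_\star^2/\bar{E}_\star H_\star$.
A weakly coupled gas with $\tau_\infty > \tau_\mathrm{max}$ therefore has
$W_\star/H_\star \gg 10^4$, and we can choose an energy $E_c$ with $H \ll E_c \ll W$.
As long as \cref{eqn:weak} holds, the kinetic equation is valid and the fraction of particles below
$E_c$ is less than $c = E_c/W \ll 1$.
By \cref{eqn:tau-max}, this cannot continue beyond $\tau_\mathrm{max}$.
The gas must develop a strongly coupled component whose nonlinear rate $PW$ far exceeds $H$, which is
the situation described by \cref{eqn:warm-rate}.

\subsection{Bound on the gauge coupling}

Requiring $\tau_\infty < 3 \times 10^3$ gives the second entry in \cref{eqn:main}, or
\begin{align}\label{eqn:g-warm}
    \gD \lesssim 2.7 \times 10^{-14} \, \lambda^{1/4} \sigma_\star^{1/4}
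        \left( \frac{\mA}{\ueV} \right)^{5/8} \left( \frac{\mA}{H_\star} \right)^{1/4} .
\end{align}
For general $\eta$, the right side is multiplied by $[1 + \ln(1/\eta)/6.1]^{1/4}$.
Even $\eta = e^{-100}$ weakens the bound only by a factor of two.
For a $\ueV$ dark photon at the benchmark of \cref{sec:independent}, that value corresponds to less
than one particle in each low-momentum mode.

The exponents in \cref{eqn:g-warm} cannot be improved.
In \cref{app:lower} we prove that a Maxwellian stays below $2^{1/4}$ times its initial peak, with an
exponential tail, for all $\tau \leq \pi/96$.
If $\tau_\infty \leq \pi/96$, an initially weakly coupled Maxwellian therefore remains so.
The upper and lower bounds on the time are far apart, but $\tau_\infty \propto \gD^8$.
They locate the critical coupling of a Maxwellian within a factor
$(96 \times 3000/\pi)^{1/8} = 4.2$, and \cref{eqn:g-warm} is the conservative end of this range.

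\section{Collapse and local backreaction}\label{sec:collapse}

The instabilities above begin while the Higgs is very close to its vacuum.
We now show that any bound clump they form contracts until it displaces the Higgs substantially, by
applying the virial argument of Refs.~\cite{Zakharov:1972,Glassey:1977} to \cref{eqn:nls}.
The rates involved are much larger than $H$, so we neglect expansion.

Consider an isolated clump of $\mathcal{N}$ particles with rms radius $R$, kinetic energy $K$, and
interaction energy $U = \int \ud^3 x \, V$.
The pressure of a quartic interaction equals $V$, so the virial identity reads
\begin{align}
    \frac{\mA \mathcal{N}}{2} \frac{\ud^2 R^2}{\ud t^2} = 2K + 3U \leq 3 (K + U) .
\end{align}
If the conserved energy $K + U$ is negative, then within a finite time either $R$ reaches zero or the
solution becomes singular with $K \to \infty$.
Let $\Delta_\mathrm{peak}$ be the maximum of $\mA n/\lambda v^4$ within the clump.
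Since $\vert V \vert \leq 3 \kappa n^2/2$, we have
$\vert U \vert \leq 3 \mA \mathcal{N} \Delta_\mathrm{peak}/8$.
The uncertainty relation gives $K \geq 9 \mathcal{N}/8 \mA R^2$.
Because $\vert U \vert > K$,
\begin{align}\label{eqn:peak}
    \Delta_\mathrm{peak} > \frac{8 K}{3 \mA \mathcal{N}} \geq \frac{3}{(\mA R)^2} .
\end{align}
In either case the peak density grows until the nonrelativistic theory fails.
It reaches $\Delta_\mathrm{peak} \sim 1$ no later than the clump as a whole becomes relativistic.
This is the threshold of Refs.~\cite{East:2022rsi,CW}, now attained locally however small the mean
density is.

We have not proved that the linear instability produces such clumps.
That it does is the established picture of turbulence in the three-dimensional focusing
Schr\"odinger equation~\cite{Dyachenko:1992}, and a simple estimate agrees.
For linear or circular polarization, take the particles in a cube whose side is the fastest-growing
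wavelength $2\pi/q$, with $q^2 = 2 \mA w$.
A Gaussian clump with the same particle number and rms radius $\pi/q$ has
$K/\mathcal{N} = 0.23\,w$ and $U/\mathcal{N} = -0.47\,w$, and so is bound.

\section{Discussion}\label{sec:discussion}

We now translate \cref{eqn:main} into limits on kinetic mixing, which \cref{tab:limits} compares with
earlier results.

\begin{table}[t]
\caption{
    Upper limits on $\varepsilon/\lambda^{1/4}$, all evaluated with \cref{eqn:epsilon}.
    The first pair of rows makes no reference to a production mechanism and is evaluated at
    $1 + z = 10^6$.
    The second pair applies to cold production at $H_\star = 10^{-22}\,\eV$, the latest time
    considered in Ref.~\cite{CW}.
}
\label{tab:limits}
\begin{ruledtabular}
\begin{tabular}{lcccc}
    $\mA$ & $10^{-9}\,\eV$ & $10^{-6}\,\eV$ & $10^{-3}\,\eV$ & $1\,\eV$ \\
    \hline
    Symmetry breaking~\cite{Kitajima:2024jfl}
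        & $2.9 \times 10^{-14}$ & $2.9 \times 10^{-11}$ & $2.9 \times 10^{-8}$ & $2.9 \times 10^{-5}$ \\
    Condensation, \cref{eqn:universal}
        & $8.3 \times 10^{-16}$ & $3.5 \times 10^{-13}$ & $1.5 \times 10^{-10}$ & $6.2 \times 10^{-8}$ \\
    \hline
    Backreaction, $\Delta_\star < 1$~\cite{CW}
        & $1.6 \times 10^{-14}$ & $1.6 \times 10^{-11}$ & $1.6 \times 10^{-8}$ & $1.6 \times 10^{-5}$ \\
    Fragmentation, \cref{eqn:eps-cold}
        & $3.8 \times 10^{-17}$ & $6.7 \times 10^{-15}$ & $1.2 \times 10^{-12}$ & $2.1 \times 10^{-10}$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Delayed production}

Both postinflationary scalar models of Ref.~\cite{CW} produce very cold dark photons.
The runaway scalar~\cite{Cyncynates:2023zwj} yields momenta of about $2 \beta H_\star$, where
$\beta \sim 10$ is its coupling.
Then $\bar{E}_\star \approx 2 \beta^2 H_\star^2/\mA$, and \cref{sec:cold} applies once
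$\mA/H_\star \gg 2 \beta^2 N \sim 10^4$.
For the narrow resonance of an oscillating scalar~\cite{Adshead:2023qiw}, the peak momentum given in
Ref.~\cite{CW} corresponds to $\bar{E}_\star \lesssim H_\star$.
The first entry of \cref{eqn:main} is the larger one in both cases, and \cref{eqn:g-cold} gives
\begin{align}\label{eqn:eps-cold}
    \varepsilon \lesssim 6.7 \times 10^{-15} \, \lambda^{1/4}
        \left( \frac{\mA}{\ueV} \right)^{3/4}
        \left( \frac{H_\star}{10^{-22}\,\eV} \right)^{-1/8} .
\end{align}

At maximal delay this is stronger than the backreaction bound by a factor
$2 \times 10^3 \, (\mA/\ueV)^{1/4}$.
For a $\ueV$ dark photon, postponing production from $H_\star = \mA$ to $10^{-22}\,\eV$ raises the
allowed mixing by a factor of about $400$ instead of $10^6$.
For $\lambda = 1$, a signal with $\varepsilon = 10^{-16}$ requires $\mA \gtrsim 4 \times 10^{-9}\,\eV$
in these models, whereas backreaction alone permits masses down to $6 \times 10^{-12}\,\eV$.

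Late production does better if the dark photons are warm, as they can be when sourced by an axion
whose oscillations are delayed~\cite{Kitajima:2023pby,CW}.
The relevant limit is then \cref{eqn:g-warm}, evaluated once they have become nonrelativistic.

\subsection{Production-independent limits}\label{sec:independent}

Structure formation limits how warm the dark matter can be.
The Lyman-$\alpha$ forest requires a thermal relic to be heavier than about
$3\,\keV$~\cite{Villasenor:2022aiy}, and a relic of that mass has rms velocity
$3 \times 10^{-8} (1 + z)$~\cite{Bode:2000gq}.
We therefore write $\sigma = \sigma_0 (1 + z)$ and take $\sigma_0 \leq 3 \times 10^{-8}$.
This is twice the velocity that Ref.~\cite{Harigaya:2025} allows for a monochromatic spectrum.

Following Ref.~\cite{Kitajima:2024jfl}, we assume that the dark matter exists by $1 + z = 10^6$.
At that time $\sigma \leq 0.03$, and \cref{eqn:main} requires
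$\Delta \lesssim 1.1 \times 10^{-8} (\mA/\ueV)^{-1/2}$.
Equivalently,
\begin{align}\label{eqn:universal}
    \lambda^{1/4} v \gtrsim 5.5\,\keV \left( \frac{\mA}{\ueV} \right)^{1/8}
        \left( \frac{\sigma_0}{3 \times 10^{-8}} \right)^{-1/4}
        \left( \frac{1 + z}{10^6} \right)^{1/4},
\end{align}
or $\varepsilon \lesssim 3.5 \times 10^{-13} \lambda^{1/4} (\mA/\ueV)^{7/8}$ at the reference values.
The limit of Ref.~\cite{Kitajima:2024jfl} is $\lambda^{1/4} v \gg 67\,\eV \, [(1+z)/10^6]^{3/4}$; the
combination $\lambda v^4$ is the same in their normalization and ours.
\Cref{eqn:universal} is stronger by a factor $80 \, (\mA/\ueV)^{1/8}$, and it is less sensitive to the
redshift by which the dark matter is required to exist.

When \cref{eqn:universal} is saturated, $W/\bar{E} = 2 \times 10^{-5} (\mA/\ueV)^{-1/2}$ and the
occupation numbers are of order $10^{13} (\mA/\eV)^{-4}$.
The classical kinetic equation is thus well justified for
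$10^{-12}\,\eV \lesssim \mA \lesssim 10\,\eV$.
Over this range the improvement runs from a factor of $15$ to a factor of $600$.

\subsection{Assumptions and extensions}

The steps of the argument do not all have the same status.
The bounds on the condensation time are rigorous consequences of \cref{eqn:kinetic}, which is itself
the standard weak-coupling approximation.
The cold calculation is a controlled linear analysis.
Between these limits, and at the onset of strong coupling, we rely on the Hartree-Fock approximation,
which has no small parameter there.
The location of the crossover in \cref{eqn:main} is therefore only approximate.

The warm bound is derived for an isotropic, unpolarized gas.
It also holds if all particles share one linear or one circular polarization, for which scattering is
faster (\cref{app:kinetic}).
For other polarization states we expect an order-unity change in the rate, which would enter $\gD$
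through its eighth root, but we have not proved this.

We also have not computed how much of the dark matter passes through collapse.
If \cref{eqn:kinetic} remained valid, \cref{eqn:tau-max} with $c = 1/4$ would place a quarter of the
particles at arbitrarily low energy within four times the period used above.
Collapse, however, removes particles in a way that the kinetic equation does not describe.
The clumps might nucleate strings~\cite{East:2022rsi}, leave compact remnants, or reemit their
contents as faster dark photons.
A reemitted population that becomes the diffuse dark matter is again subject to \cref{eqn:main}.
Whether any viable history lies beyond our bounds is a question for simulations.

Finally, the instabilities depend only on the quartic term in \cref{eqn:quartic}, so they are not
specific to a Higgs mass.
Let a canonical scalar $\chi$ of mass $M \gg \mA$ multiply the vector's mass term by
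$1 + \chi/f_\chi + \cdots$, as the radial mode of a St\"uckelberg completion does~\cite{Reece:2018zvv}.
Integrating it out gives $\mA^4 (A_\mu A^\mu)^2/8 M^2 f_\chi^2$, which is again attractive.
If this is the leading self-interaction, \cref{eqn:main,eqn:universal} hold with $\lambda v^4$ replaced
by $2 M^2 f_\chi^2$, whether or not strings can form.
On the other hand, mechanisms that make $\varepsilon$ much larger than \cref{eqn:epsilon}, such as
clockwork~\cite{CW}, relax the limits on $\varepsilon$ while leaving those on $\lambda v^4$ intact.

\section{Conclusion}\label{sec:conclusion}

Keeping the mean dark photon density below the height of the Higgs potential does not ensure that the
dark matter evolves freely.
Higgs exchange destabilizes a cold population when $\rho_A/\lambda v^4$ exceeds a few hundred times
$H/\mA$, and drives a warm one to strong coupling when it exceeds about
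$100 \, \sigma \sqrt{H/\mA}$.
Both thresholds lie far below unity when production is strongly delayed.
Delay still increases the allowed kinetic mixing, but by much less than the backreaction criterion
suggests, and the largest mixings require dark photons that are nearly as warm as structure formation
allows.
A haloscope signal near the limit of \cref{eqn:universal} would thus suggest either a free-streaming
cutoff close to current bounds or a kinetic mixing much larger than its one-loop estimate.

\appendix

\section{Linear stability}\label{app:stability}

\subsection{Homogeneous condensate}\label{app:cold}

The real and imaginary parts of a homogeneous $\bpsi$ lie in a plane.
\Cref{eqn:nls} is invariant under reflection of the component normal to that plane, so this component
decouples at linear order.
For the two circular components $\psi_\pm$ in the plane, with densities $n_\pm$, we have
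$\vert \bpsi \cdot \bpsi \vert^2 = 4 n_+ n_-$ and
\begin{align}
    i \left( \partial_t + \frac{3}{2} H \right) \psi_\pm
    = -\frac{\nabla^2 \psi_\pm}{2 \mA a^2} - \kappa \left( 2 n_\pm + 4 n_\mp \right) \psi_\pm .
\end{align}
Homogeneous solutions have $n_\pm \propto a^{-3}$ and constant $\zeta = \vert n_+ - n_- \vert/n$.
Multiply each component by $1 + X_\pm + i Y_\pm$, with $X_\pm$ and $Y_\pm$ small and real.
Their Fourier modes obey
\begin{align}\label{eqn:XY}
    \dot{X} = \omega_q Y, \qquad \dot{Y} = (2 \mathsf{M} - \omega_q) X, \qquad
    \mathsf{M} = \kappa \begin{pmatrix} 2 n_+ & 4 n_- \\ 4 n_+ & 2 n_- \end{pmatrix} .
\end{align}
The eigenvectors of $\mathsf{M}$ are constant, and its eigenvalues are
$\kappa (n \pm \sqrt{n^2 + 12 n_+ n_-})$.
Since $4 n_+ n_- = n^2 (1 - \zeta^2)$, the larger eigenvalue is the $w$ of \cref{eqn:cold-rate}.

In the radiation era $\omega_q \propto 1/t$ and $w \propto t^{-3/2}$.
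Define the constant $\nu = 2 \omega_q/H$ and the variable
$\xi = \nu \sqrt{2 w/\omega_q} \propto t^{-1/4}$.
Along the unstable eigenvector, \cref{eqn:XY} becomes
\begin{align}
    \left( \xi \frac{\ud}{\ud \xi} \right)^2 X = \left( \xi^2 - \nu^2 \right) X .
\end{align}
The growing solution is the modified Bessel function $K_{i\nu}(\xi)$, which increases until $\xi$
falls to $\nu$.
For $\nu \gg 1$ its growth exponent is
\begin{align}
    N = \int_\nu^{\xi_\star} \frac{\ud \xi}{\xi} \sqrt{\xi^2 - \nu^2}
    = \frac{4 w_\star}{H_\star} \, \frac{y - \arctan y}{1 + y^2},
    \qquad 1 + y^2 \equiv \frac{2 w_\star}{\omega_{q\star}} .
\end{align}
The maximum lies at $y = 2 \arctan y$, or $y = 2.331$, where the last fraction in $N$ equals $0.1812$.
This gives \cref{eqn:N} and $\omega_{q\star} = 0.311 \, w_\star = 0.43 N H_\star$.
The growth is complete after the Universe expands by a factor $1 + y^2 = 6.4$.

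\subsection{Random-phase gas}\label{app:warm}

For an unpolarized Gaussian field, the ensemble average of $\psi_i \psi_j^\ast$ is $n \delta_{ij}/3$.
Contracting pairs of fields in \cref{eqn:nls} replaces the bracket by
$(2n + 2n/3 + 2n/3) \bpsi$, so each wave moves in the potential $-10 \kappa n/3 = -W$.
As in the scalar problem~\cite{Alber:1978}, the dispersion relation follows by equating a density
perturbation $\propto e^{\Gamma t + i \bm{q} \cdot \bm{x}}$ to the response of free particles to the
potential it creates.
Averaging over particle velocities $\bm{u}$,
\begin{align}\label{eqn:dispersion}
    1 = D(\Gamma)
    \equiv W \avg{ \frac{2 \omega_q}{\omega_q^2 + (\Gamma + i \bm{q} \cdot \bm{u})^2} }
    = W \avg{ \frac{1}{2 q u} \ln \frac{\Gamma^2 + (\omega_q + q u)^2}{\Gamma^2 + (\omega_q - q u)^2} },
\end{align}
where the last equality uses isotropy.
Particles of every speed contribute positively.
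We may therefore bound $D$ from below by keeping only a fraction $P$ of them, with mean kinetic energy
$E$.

Choose $\omega_q = PW$ and $\Gamma = \omega_q/\sqrt{3}$, and let
$\alpha = 3 (\bm{q} \cdot \bm{u})^2/4 \omega_q^2$.
Then
\begin{align}
    \mathrm{Re} \, \frac{2 \omega_q^2}{\omega_q^2 + (\Gamma + i \bm{q} \cdot \bm{u})^2}
    = \frac{3}{2} \left( 1 - \frac{\alpha^2}{1 - \alpha + \alpha^2} \right)
    \geq \frac{3}{2} (1 - \alpha),
\end{align}
because $1 - \alpha + \alpha^2 \geq \alpha$.
The mean of $\alpha$ over the retained particles is $E/PW$.
Hence $D(PW/\sqrt{3}) \geq 1$ whenever $E \leq PW/3$.
Since $D$ is continuous and vanishes as $\Gamma \to \infty$, \cref{eqn:dispersion} has a root that
satisfies \cref{eqn:warm-rate}.

\section{Kinetic equation}\label{app:kinetic}

For a single field with interaction energy $g \vert \psi \vert^4/2$, the occupation number obeys the
wave kinetic equation~\cite{Dyachenko:1992,Semikoz:1995rd}
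\begin{align}\label{eqn:wke}
    \dot{f}_1 = 4 \pi g^2 \int \frac{\ud^3 p_2 \, \ud^3 p_3}{(2\pi)^6} \,
        \delta(E_1 + E_2 - E_3 - E_4)
        \left[ f_3 f_4 (f_1 + f_2) - f_1 f_2 (f_3 + f_4) \right],
\end{align}
with $\bm{p}_4 = \bm{p}_1 + \bm{p}_2 - \bm{p}_3$ and the time derivative taken at fixed comoving
momentum.
\Cref{eqn:V} has the form $-(\kappa/2) T_{ijkl} \psi_i^\ast \psi_j^\ast \psi_k \psi_l$, with the
symmetric tensor
\begin{align}
    T_{ijkl} = \delta_{ik} \delta_{jl} + \delta_{il} \delta_{jk} + \delta_{ij} \delta_{kl},
    \qquad \sum_{j,k,l} T_{ijkl} T_{i'jkl} = 15 \, \delta_{ii'} .
\end{align}
An unpolarized gas therefore stays unpolarized.
The occupation number of each polarization obeys \cref{eqn:wke} with $g^2 = 15 \kappa^2$ and
integrates to the density $n/3$.

Multiply \cref{eqn:wke} by $\varphi_1 = \varphi(E_1/\bar{E})$, integrate over $\bm{p}_1$, and relabel
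each term so that it contains $f_1 f_2 f_3$.
The result is
\begin{align}\label{eqn:weak-form}
    \frac{\ud \avg{\varphi}}{\ud t} = \frac{20\pi}{3} \kappa^2 n^2
        \avg{ \delta(E_1 + E_2 - E_3 - E_4) \left( \varphi_3 + \varphi_4 - \varphi_1 - \varphi_2 \right) } .
\end{align}
For independent isotropic directions of $\bm{p}_1$, $\bm{p}_2$, and $\bm{p}_3$, Fourier inversion gives
the probability density of the magnitude $p_4$ as
\begin{align}
    \frac{2 p_4}{\pi p_1 p_2 p_3} \int_0^\infty \frac{\ud r}{r^2} \prod_{i=1}^4 \sin(p_i r)
    = \frac{p_4 \min(p_1, p_2, p_3, p_4)}{2 p_1 p_2 p_3} .
\end{align}
To evaluate the integral, expand the product in cosines and use
$\int_0^\infty \ud r \, (1 - \cos kr)/r^2 = \pi \vert k \vert/2$.
The stated value holds when the largest and smallest momenta sum to no more than the other two, which
energy conservation guarantees.
Since $\ud E_4 = p_4 \, \ud p_4/\mA$, the angular average of the delta function is
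$\frac{1}{4} \sqrt{E_\mathrm{min}/E_1 E_2 E_3}$.
\Cref{eqn:weak-form} thus becomes \cref{eqn:kinetic} with
$\ud \tau/\ud t = 5 \pi \kappa^2 n^2/3 \bar{E}$, which is \cref{eqn:tau}.

The rate is proportional to $15 \kappa^2 (n/3)^2 = 5 \kappa^2 n^2/3$.
If all particles share one circular or one linear polarization, \cref{eqn:nls} reduces to the
single-field equation with $g = -2\kappa$ or $g = -3\kappa$.
This factor is then replaced by the larger values $4 \kappa^2 n^2$ and $9 \kappa^2 n^2$, respectively.

\section{Bounds on the condensation time}\label{app:proof}

\subsection{Upper bound}\label{app:upper}

Here we prove \cref{eqn:tau-max}.
We write $\mu$ for the probability distribution of $x$ at time $\tau$.
The proof starts from the monotonicity of convex moments and from the amplification of a low-energy
seed by pairs of faster particles, ideas that underlie the condensation theorems of
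Refs.~\cite{Lu:2013,EV}.
A seed can be amplified only by a finite factor, which limits how long particles can remain in any one
octave of energy.
Summing over octaves then gives the result.

\subsubsection{Convex moments}

Order the three energies in \cref{eqn:kinetic} as $x_- \leq x_0 \leq x_+$, and set $d = x_0 - x_-$.
Each of them plays the role of $x_3$ with probability $1/3$.
The choices $x_3 = x_-$ and $x_3 = x_0$ give $x_4 = x_+ + d$ and $x_4 = x_+ - d$, and in both cases the
smallest of the four energies is $x_-$.
The choice $x_3 = x_+$ gives the bracket
$\varphi(x_+) + \varphi(x_- + x_0 - x_+) - \varphi(x_-) - \varphi(x_0)$, which is nonnegative for convex
$\varphi$.
Dropping it and adding the other two,
\begin{align}\label{eqn:convex}
    \frac{\ud \avg{\varphi}}{\ud \tau}
    \geq \frac{1}{3} \avg{ \frac{\varphi(x_+ + d) + \varphi(x_+ - d) - 2 \varphi(x_+)}{\sqrt{x_0 x_+}} }
    \geq 0 .
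\end{align}
In particular, the convex moment in \cref{eqn:b} cannot decrease, so at all times
\begin{align}\label{eqn:mass-below}
    \mu([0, 2)) \geq b .
\end{align}

\subsubsection{Time spent in one octave}

Fix $r > 0$ and $s > 0$, and define $\ell = s r$, $I = [r, 2r)$, and $Z = \avg{e^{-sx}}$.
For $\varphi = e^{-sx}$, the numerator in \cref{eqn:convex} is
\begin{align}
    e^{-s (x_+ - x_0)} e^{-s x_-} \left( 1 - e^{-s d} \right)^2
    \geq e^{-s (x_+ - x_0)} \left( e^{-s x_-} - 2 e^{-s x_0} \right) .
\end{align}
The left side is nonnegative, so we may keep only the triples with one member below $r$ and the other
two in $I$.
There are three choices for the low member, and $e^{-s x_0} \leq e^{-\ell}$ for these triples.
Thus
\begin{align}\label{eqn:Z-growth}
    \frac{\ud Z}{\ud \tau}
    \geq Q \int_{[0, r)} \ud \mu(x) \left( e^{-sx} - 2 e^{-\ell} \right)
    \geq Q \left( Z - 2 e^{-\ell} \right),
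\end{align}
where
\begin{align}
    Q \equiv \int_I \ud \mu(x) \int_I \ud \mu(x') \, \frac{e^{-s \vert x - x' \vert}}{\sqrt{x x'}} .
\end{align}
The second inequality in \cref{eqn:Z-growth} holds because the integrand is negative for $x \geq r$.
Now suppose that
\begin{align}\label{eqn:seed}
    Z(\tau = 0) \geq 3 e^{-\ell} .
\end{align}
Then $Z - 2 e^{-\ell}$ starts at or above $e^{-\ell}$, does not decrease, and never exceeds $1$.
Integrating its logarithmic derivative gives
\begin{align}\label{eqn:Q-budget}
    \int_0^T \ud \tau \, Q \leq \ell .
\end{align}

Next we bound $\mu(I)$ in terms of $Q$.
On the real line define
$G(x) = \int_I \ud \mu(x') \, e^{-s \vert x - x' \vert}/\sqrt{x'}$ and the inner product
$(G, h) = (2s)^{-1} \int \ud x \, (\partial_x G \, \partial_x h + s^2 G h)$.
Since $e^{-s \vert x \vert}/2s$ is the Green's function of $s^2 - \partial_x^2$, integration by parts
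gives $(G, h) = \int_I \ud \mu \, h/\sqrt{x}$.
In particular, $(G, G) = Q$.
Take $h = \sqrt{x}$ on $I$, continued by $\sqrt{r} \, e^{-s(r - x)}$ on the left and
$\sqrt{2r} \, e^{-s(x - 2r)}$ on the right.
Then $(G, h) = \mu(I)$ and
\begin{align}
    (h, h) = r \left( \frac{3\ell}{4} + \frac{3}{2} + \frac{\ln 2}{8 \ell} \right)
    \leq \frac{3 r (\ell + 1)^2}{4 \ell} .
\end{align}
The Cauchy-Schwarz inequality reads $\mu(I)^2 \leq Q \, (h, h)$.
Together with \cref{eqn:Q-budget}, it yields
\begin{align}\label{eqn:octave}
    \int_0^T \ud \tau \, \mu(I)^2 \leq \frac{3}{4} \, r \, (\ell + 1)^2 .
\end{align}

\subsubsection{Sum over octaves}

For $j = 0, 1, 2, \ldots$, choose
\begin{align}
    r_j = 2^{-j}, \qquad \ell_j = \frac{3}{2} (L + j), \qquad s_j = 2^j \ell_j,
    \qquad L \equiv 3 + \ln(1/\eta) .
\end{align}
By \cref{eqn:eta}, the condition \cref{eqn:seed} holds if
\begin{align}\label{eqn:seed-j}
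    \eta \, (1 + s_j)^{-3/2} \geq 3 e^{-\ell_j} .
\end{align}
For $j = 0$ this is the inequality $L/2 + 3 - \ln 3 \geq \frac{3}{2} \ln(1 + 3L/2)$.
At $L = 3$ its two sides are $3.40$ and $2.56$, and for $L \geq 3$ the slope of the right side is at
most $9/22 < 1/2$.
When $j$ increases by one, the right side of \cref{eqn:seed-j} falls by a factor $e^{3/2}$.
The left side falls by less, because $(1 + s_{j+1})/(1 + s_j) \leq 2 (1 + 1/L) \leq 8/3 < e$.
Hence \cref{eqn:seed-j}, and with it \cref{eqn:octave}, holds for every $j$.

The intervals $I_j = [r_j, 2 r_j)$ partition $(0, 2)$.
By hypothesis at most a fraction $c$ of the particles lies below $x_c$, so \cref{eqn:mass-below} gives
$\sum_j \mu(I_j) \geq b - c$ throughout $[0, T]$.
The triangle inequality in $L^2([0, T])$ then implies
\begin{align}
\begin{split}
    (b - c) \sqrt{T}
    &\leq \frac{\sqrt{3}}{2} \sum_{j=0}^\infty 2^{-j/2} (\ell_j + 1)
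    = \frac{3 \sqrt{3}}{4} \left( 2 + \sqrt{2} \right) \left( L + \frac{5}{3} + \sqrt{2} \right)
    \\
    &< 4.44 \left[ 6.1 + \ln(1/\eta) \right] .
\end{split}
\end{align}
Squaring gives \cref{eqn:tau-max}.

\subsection{Lower bound}\label{app:lower}

Write $\ud \mu = \sqrt{x} \, F(x) \, \ud x$, so that $F$ is proportional to the occupation number.
For bounded $F$, \cref{eqn:kinetic} is equivalent to
\begin{align}\label{eqn:strong-form}
    \partial_\tau F_1 = \int_0^\infty \ud x_2 \int_0^{x_1 + x_2} \ud x_3 \,
        \sqrt{\frac{\min(x_1, x_2, x_3, x_4)}{x_1}}
        \left[ F_3 F_4 (F_1 + F_2) - F_1 F_2 (F_3 + F_4) \right] .
\end{align}
The square root is at most one, the loss term only lowers $F$, and the gain term is monotonic in $F$.
If $F \leq B e^{-\gamma x}$, then $F_3 F_4 \leq B^2 e^{-\gamma (x_1 + x_2)}$ and $F_1 + F_2 \leq 2B$.
The right side of \cref{eqn:strong-form} is then at most
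\begin{align}
    2 B^3 e^{-\gamma x_1} \left( \frac{x_1}{\gamma} + \frac{1}{\gamma^2} \right) .
\end{align}
This equals $\partial_\tau (B e^{-\gamma x_1})$ if the parameters evolve according to
\begin{align}
    \frac{\ud \ln B}{\ud \tau} = -\frac{\ud \ln \gamma}{\ud \tau} = \frac{2 B^2}{\gamma^2} .
\end{align}
With this choice the envelope is a supersolution, and a solution that starts below it stays below it.
The product $B \gamma$ is constant, and
\begin{align}
    \left( \frac{B}{B_0} \right)^4 = \left( 1 - \frac{8 B_0^2}{\gamma_0^2} \, \tau \right)^{-1} .
\end{align}
A Maxwellian with $\avg{x} = 1$ has $\gamma_0 = 3/2$ and $B_0^2/\gamma_0^2 = 6/\pi$.
For $\tau \leq \pi/96$ we therefore have $B \leq 2^{1/4} B_0$ and $\gamma \geq 2^{-1/4} \gamma_0$.
The fraction of particles below $x$ is then at most $\min(1, 2 B x^{3/2}/3)$, so \cref{eqn:weak}
continues to hold if $W \ll \bar{E}$.

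\begin{thebibliography}{99}

\bibitem{Caputo:2021eaa}
A.~Caputo, A.~J.~Millar, C.~A.~J.~O'Hare, and E.~Vitagliano,
``Dark photon limits: A handbook,'' arXiv:2105.04565.

\bibitem{Agrawal:2018vin}
P.~Agrawal, N.~Kitajima, M.~Reece, T.~Sekiguchi, and F.~Takahashi,
Phys. Lett. B \textbf{801}, 135136 (2020), arXiv:1810.07188.

\bibitem{East:2022rsi}
W.~E.~East and J.~Huang, ``Dark photon vortex formation and dynamics,''
JHEP \textbf{12}, 089 (2022), arXiv:2206.12432.

\bibitem{CW}
D.~Cyncynates and Z.~J.~Weiner, ``Experimental targets for dark photon dark matter,''
arXiv:2410.14774.

\bibitem{Cyncynates:2023zwj}
D.~Cyncynates and Z.~J.~Weiner, arXiv:2310.18397.

\bibitem{Adshead:2023qiw}
P.~Adshead, K.~D.~Lozanov, and Z.~J.~Weiner,
``Dark photon dark matter from an oscillating dilaton,'' arXiv:2301.07718.

\bibitem{Kitajima:2024jfl}
N.~Kitajima, S.~Nakagawa, F.~Takahashi, and W.~Yin,
``A bound on light dark photon dark matter,'' arXiv:2410.17964.

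\bibitem{Hook:2026}
A.~Hook, J.~Huang, and K.~Zhou, ``Ultralight axial dark matter,'' arXiv:2609.10671.

\bibitem{Khan:2026}
I.~Khan \textit{et al.},
``Dilaton-induced resonant production of ultralight vector dark matter,'' arXiv:2604.20481.

\bibitem{Zhang:2021xxa}
H.-Y.~Zhang, M.~Jain, and M.~A.~Amin, ``Polarized vector oscillons,'' arXiv:2111.08700.

\bibitem{Arvanitaki:2019rax}
A.~Arvanitaki, S.~Dimopoulos, M.~Galanis, L.~Lehner, J.~O.~Thompson, and K.~Van~Tilburg,
Phys. Rev. D \textbf{101}, 083014 (2020), arXiv:1909.11665.

\bibitem{Harigaya:2025}
K.~Harigaya, W.~Hu, R.~Liu, and H.~Xiao,
``Universal lower bound on the axion decay constant from free streaming effects,'' arXiv:2507.01956.

\bibitem{Semikoz:1995rd}
D.~V.~Semikoz and I.~I.~Tkachev, ``Condensation of bosons in the kinetic regime,''
Phys. Rev. D \textbf{55}, 489 (1997).

\bibitem{Levkov:2018kau}
D.~G.~Levkov, A.~G.~Panin, and I.~I.~Tkachev,
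Phys. Rev. Lett. \textbf{121}, 151301 (2018), arXiv:1804.05857.

\bibitem{Jain:2023ojg}
M.~Jain, M.~A.~Amin, J.~Thomas, and W.~Wanichwecharungruang,
``Kinetic relaxation and Bose-star formation in multicomponent dark matter,'' arXiv:2304.01985.

\bibitem{Jain:2023tsr}
M.~Jain, W.~Wanichwecharungruang, and J.~Thomas,
``Kinetic relaxation and nucleation of Bose stars in self-interacting wave dark matter,''
arXiv:2310.00058.

\bibitem{Lu:2013}
X.~Lu, ``The Boltzmann equation for Bose-Einstein particles: Condensation in finite time,''
J. Stat. Phys. \textbf{150}, 1138 (2013).

\bibitem{EV}
M.~Escobedo and J.~J.~L.~Vel\'azquez,
``On the theory of weak turbulence for the nonlinear Schr\"odinger equation,'' arXiv:1305.5746;
``Finite time blow-up and condensation for the bosonic Nordheim equation,'' arXiv:1206.5410.

\bibitem{Staffilani:2024}
G.~Staffilani and M.-B.~Tran,
``Condensation and non-condensation times for 4-wave kinetic equations,'' arXiv:2407.18533.

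\bibitem{Holdom:1985ag}
B.~Holdom, Phys. Lett. B \textbf{166}, 196 (1986).

\bibitem{Dyachenko:1992}
S.~Dyachenko, A.~C.~Newell, A.~Pushkarev, and V.~E.~Zakharov,
``Optical turbulence: Weak turbulence, condensates and collapsing filaments in the nonlinear
Schr\"odinger equation,'' Physica D \textbf{57}, 96 (1992).

\bibitem{Zakharov:1972}
V.~E.~Zakharov, Sov. Phys. JETP \textbf{35}, 908 (1972).

\bibitem{Glassey:1977}
R.~T.~Glassey, J. Math. Phys. \textbf{18}, 1794 (1977).

\bibitem{Kitajima:2023pby}
N.~Kitajima and F.~Takahashi, Phys. Rev. D \textbf{107}, 123518 (2023), arXiv:2303.05492.

\bibitem{Villasenor:2022aiy}
B.~Villasenor, B.~Robertson, P.~Madau, and E.~Schneider,
Phys. Rev. D \textbf{108}, 023502 (2023), arXiv:2209.14220.

\bibitem{Bode:2000gq}
P.~Bode, J.~P.~Ostriker, and N.~Turok, Astrophys. J. \textbf{556}, 93 (2001).

\bibitem{Reece:2018zvv}
M.~Reece, ``Photon masses in the landscape and the swampland,'' arXiv:1808.09966.

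\bibitem{Alber:1978}
I.~E.~Alber, Proc. R. Soc. Lond. A \textbf{363}, 525 (1978).

\end{thebibliography}

\end{document}
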